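\documentclass[twocolumn,prl]{revtex4}
\usepackage{amssymb,amsmath,amsfonts}
\newcommand{\sinc}{\operatorname{sinc}}

\begin{document}

\title{Optimal Timing for the Decoherence-Based Quantum Zeno Effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When measurements are modeled as dispersive couplings to an apparatus, $N$ equally spaced measurements reduce transition amplitudes to order $1/N$. We prove that the same measurements, applied at explicit unequal intervals, reduce them to $\exp[-(\pi/4-o(1))\gamma N/\ln N]$, where $\gamma$ is the distance of the measurement phases from resonance. The timing depends on neither the system nor the apparatus. We also prove that no timing improves the order $N/\ln N$ in the worst case for any $\gamma<\pi$, and that $\pi/4$ is the best constant for a timing that serves all $\gamma$. Both the suppression and its limits appear in the photon number of a driven cavity probed by an off-resonant atom.
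\end{abstract}

\maketitle

\textit{Introduction -- }A quantum system that is checked often enough cannot leave its initial state \cite{Misra77}. This quantum Zeno effect (QZE) has been observed with trapped ions \cite{Itano90} and with a cavity field \cite{Bernu08}. It was first derived from the collapse of the wave packet, but unitary interactions produce it as well \cite{Peres80,Facchi04}. Xu, Ai and Sun \cite{Xu10} described each measurement as a dispersive coupling to an apparatus. For $N$ equally spaced measurements they found transition amplitudes of order $1/N$, except at resonant values of the measurement time where the effect disappears.

Explicit $1/N$ bounds are now available for equally spaced unitary kicks with finitely many eigenvalues \cite{Burgarth22}. Faster convergence has been obtained with additional resources. The super-Zeno sequences \cite{Dhar06}, Uhrig's sequence \cite{Uhrig07} and the recent Zeno sequences with error $1/N^{2k}$ \cite{Dizaji25} use reflections, whose relative phase is exactly $\pi$. Robust decoupling changes the pulse axis from one pulse to the next \cite{Genov17}, and multi-product formulas take linear combinations of different evolutions \cite{Mobus24}. A fixed dispersive coupling offers none of these. In particular, it can record which state the system is in only if its relative phase depends on the state of the apparatus. A related line of work concerns smooth adiabatic switching \cite{Nenciu93}, where errors $\exp(-cA/\ln^{q}A)$, with any $q>1$, were recently proved for a continuous two-level sweep of duration $A$ \cite{Schmidhuber26}. For products of unitaries, Refs.~\cite{An25,Jarret26} prove bounds of order $1/N$, and Ref.~\cite{An25} reports a missing step in the earlier argument for higher orders.

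In this Letter we determine how much can be gained by changing only the time intervals between identical measurements. We construct a timing for which the transition amplitude is at most $\exp[-(\pi/4-o(1))\gamma N/\ln N]$, where $\gamma$ is the phase gap defined below. The bound holds for every bounded Hamiltonian, and the apparatus may have a continuous spectrum and noncommuting branch Hamiltonians.

We then prove three limits on the worst-case performance of an arbitrary timing. The exponent is $O(N/\ln N)$ for every $\gamma<\pi$. For $\gamma<\pi/2$, knowing $\gamma$ in advance can at most double our constant. For a timing that does not depend on $\gamma$, the constant $\pi/4$ is optimal. Finally, we apply these results to the cavity-QED scheme of Ref.~\cite{Xu10}.

\emph{Quantum Zeno effect with unequal intervals -- }A measurement of the system $S$ in the basis $|s_j\rangle$ is described by the unitary operator
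\begin{equation}
M=\sum_j|s_j\rangle\langle s_j|\otimes e^{-i\hat h_j\tau_m},
\end{equation}
where the branch Hamiltonians $\hat h_j$ act on the apparatus and $\tau_m$ is the measurement time. The same apparatus is used each time. Between measurements the evolution is $U(\tau)=e^{-iH\tau}$, where $H$ is a bounded Hermitian operator that may also act on the apparatus. As in Ref.~\cite{Xu10}, $H$ is absent while $M$ acts. A \emph{timing} is a list $\tau_1,\dots,\tau_N\geq0$ with fixed sum $t$. It produces the evolution
\begin{equation}
U_c=MU(\tau_N)\cdots MU(\tau_2)\,MU(\tau_1).
\end{equation}
We fix $\lambda>0$ and assume $t\|H\|\leq\lambda$.

Let $P$ project onto any set of the states $|s_j\rangle$, and let $Q=1-P$. We call $\ell=\|QU_cP\|$ the leakage. Every initial state in the range of $P$ survives there with probability at least $1-\ell^2$. We say that $M$ has \emph{phase gap} $\gamma\in(0,\pi]$ if its spectra on the ranges of $P$ and $Q$ are separated by an angle of at least $\gamma$. Only this property and $[M,P]=0$ will be used. The gap is compatible with an ideal measurement: for a two-level apparatus, $\hat h_0=0$ and $\hat h_1\tau_m=\mathrm{diag}(\pi/2,-\pi/2)$ give $\gamma=\pi/2$ and take an equal superposition to orthogonal pointer states.

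For $N\geq3$ we put $w=N/\ln N$ and $T=w/2$, so that $1<T<N/2$. Our timing is $\tau_n=\tau(n)$, where
\begin{equation}
\tau(z)=\frac{t}{Z}\,\chi\Big(z-\frac{N+1}{2}\Big),\qquad \chi(z)=e^{-\cosh(z/T)},
\label{timing}
\end{equation}
and $Z$ is fixed by $\sum_{n=1}^N\tau_n=t$.

We need three estimates. First, $\chi(x)>1/5$ for $|x|\leq T$, and at least $T$ of the $N$ sampled points lie in this range. Hence $Z\geq T/5$. Second, for $x\geq N/2$,
\[
\cosh(x/T)\geq\tfrac12e^{x/T}\geq N/2+(x-N/2)\ln N.
\]
Summing a geometric series on each side gives
\begin{equation}
\sum_{n\leq0}\tau(n)+\sum_{n>N}\tau(n)\leq10\,t\,e^{-N/2}.
\label{tail}
\end{equation}
Third, fix $0<\beta<\pi/2$. For $|y|\leq\beta T$ we have $|\chi(x+iy)|\leq e^{-\cos\beta\cosh(x/T)}$. The sum of this unimodal function over a unit lattice is at most its maximum plus its integral. Since $\cosh u\geq e^u/2$ and $e^{-v}\leq1/(1+v)$, that sum is at most
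\[
1+2T\int_{\frac12\cos\beta}^{\infty}\frac{e^{-v}}{v}\,dv\leq3T\ln\Big(1+\frac{2}{\cos\beta}\Big).
\]
Thus, for $|\mathrm{Im}\,z|\leq\beta T$,
\begin{equation}
\sum_{n\in\mathbb Z}|\tau(n+z)|\leq15\,t\ln\Big(1+\frac{2}{\cos\beta}\Big).
\label{strip}
\end{equation}

With $H_n=M^{-n}HM^n$ the evolution is $U_c=M^{N+1}\Pi M^{-1}$, where $\Pi=e^{-i\tau_NH_N}\cdots e^{-i\tau_1H_1}$. Hence $\ell=\|Q\Pi P\|$. We extend this product to all integers and shift the timing by a complex number,
\begin{equation}
V(z)=\prod_{n\in\mathbb Z}e^{-i\tau(n+z)H_n},
\end{equation}
with larger $n$ on the left. The product converges in norm, locally uniformly, so $V$ is analytic for $|\mathrm{Im}\,z|<\pi T/2$. Equations (\ref{tail}) and (\ref{strip}) give
\begin{align}
\|V(0)-\Pi\|&\leq10\lambda e^{-N/2},\label{V0}\\
\|V(z)\|&\leq(1+2/\cos\beta)^{15\lambda}\label{Vz}
\end{align}
for $|\mathrm{Im}\,z|\leq\beta T$. Relabeling the factors gives the exact identity
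\begin{equation}
V(z+1)=MV(z)M^{-1}.
\label{shift}
\end{equation}

Suppose first that $M$ has finitely many eigenvalues. Consider the block of $QV(z)P$ that leads from the eigenvalue $e^{i\varphi}$ to the eigenvalue $e^{i\varphi'}$. By Eq.~(\ref{shift}) it is $e^{i(\varphi'-\varphi)z}$ times an analytic function of period one. It is therefore a series in $e^{i\nu z}$ with $\nu\in\varphi'-\varphi+2\pi\mathbb Z$, which converges absolutely and uniformly for $|\mathrm{Im}\,z|\leq y\equiv\beta T$. Because of the gap, all its frequencies obey $|\nu|\geq\gamma$.

Assume $\gamma y\geq1$. Let $\Phi(\nu)$ be the even function that equals $1/(2\cosh\nu y)$ for $\nu\geq\gamma$ and follows the tangent at $\nu=\gamma$ for $0\leq\nu\leq\gamma$. It is convex on $[0,\infty)$ and tends to zero. By P\'olya's criterion \cite{Feller}, any such function has the form $\int e^{i\nu x}\kappa(dx)$ with a positive measure $\kappa$. The mass of $\kappa$ is
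\[
\Phi(0)=\frac{1+\gamma y\tanh\gamma y}{2\cosh\gamma y}\leq(1+\gamma y)e^{-\gamma y}.
\]
Since $2\Phi(\nu)\cosh\nu y=1$ at every frequency of every block, termwise integration yields
\begin{equation}
QV(0)P=\int Q\,[V(x+iy)+V(x-iy)]\,P\,\kappa(dx).
\end{equation}
Together with Eqs.~(\ref{V0}) and (\ref{Vz}), this proves our first result,
\begin{equation}
\boxed{
\begin{aligned}
\ell\leq{}&2(1+\beta\gamma T)\Big(1+\frac{2}{\cos\beta}\Big)^{15\lambda}e^{-\beta\gamma T}\\
&+10\lambda e^{-N/2}
\end{aligned}}
\label{upper}
\end{equation}
for all $N\geq3$ and $0<\beta<\pi/2$. Both temporary assumptions can be dropped. If $\gamma y<1$, the right side exceeds one. A general $M$ is, by the spectral theorem, a norm limit of unitaries that commute with $P$, have finite spectra and have the same gap. The leakage is continuous in $M$, so the bound passes to the limit.

Taking $\beta$ arbitrarily close to $\pi/2$, we obtain
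\begin{equation}
\ell\leq\exp\Big[-\Big(\frac{\pi}{4}-o(1)\Big)\frac{\gamma N}{\ln N}\Big].
\label{rate}
\end{equation}
A prescribed leakage $\ell$ is therefore reached with $[4/(\pi\gamma)+o(1)]\ln(1/\ell)\ln\ln(1/\ell)$ measurements, compared with order $1/\ell$ for equal intervals. If $H$ acts on $S$ alone and the $\hat h_j$ commute, the proof applies at each of their joint spectral values. It then suffices that the spectra of $(\hat h_j-\hat h_{j'})\tau_m$ stay at distance $\gamma$ from $2\pi\mathbb Z$ for $j$ inside and $j'$ outside the chosen set.

The improvement concerns transitions. The limiting motion inside the Zeno subspaces is the usual one. To see this, fix an $M$ with finite spectrum and let $H_d$ be the part of $H$ that is block diagonal in its eigenspaces. The partial sums of $H_n-H_d$ are bounded, and $\tau_n$ is unimodal with maximum at most $5t/T$. By Abel summation, the time integral of $H_n-H_d$ is $O(1/w)$ at all times. Two evolutions whose generators have norm at most $\lambda/t$ differ by at most $1+2\lambda$ times the largest norm of the integrated difference of the generators \cite{Burgarth22}. Hence $U_c=M^Ne^{-iH_dt}+O(\ln N/N)$.

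We note that the profile (\ref{timing}) is borrowed from double-exponential quadrature \cite{Takahasi74}, and that shifts into complex time are a standard tool of adiabatic theory \cite{Joye91}. Identity (\ref{shift}) lets them act on the discrete product at all orders in $H$ at once.

\emph{Constraints on an arbitrary timing -- }Now choose any timing for each $N$. Let $\ell_N(\gamma)$ be the supremum of its leakage over all models with gap $\gamma$ and $t\|H\|\leq\lambda$. Let $\underline r(\gamma)$ and $\overline r(\gamma)$ be the lower and upper limits of $-w^{-1}\ln\ell_N(\gamma)$ as $N\to\infty$. Equation (\ref{rate}) says that the timing (\ref{timing}) has $\underline r(\gamma)\geq\pi\gamma/4$ for all $\gamma$.

To bound these rates from above, it is enough to consider a two-level system with the apparatus in an eigenstate of the branch Hamiltonians. Take $P=|0\rangle\langle0|$, $M=\mathrm{diag}(1,e^{i\theta})$ with $\gamma\leq|\theta|\leq\pi$, and
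\begin{equation}
tH=-\epsilon|0\rangle\langle0|+\mu\,(|0\rangle\langle1|+|1\rangle\langle0|),
\end{equation}
with $|\epsilon|,|\mu|\leq\lambda/2$. Let $\sigma_n=(\tau_1+\dots+\tau_n)/t$, extended by $\sigma_n=0$ for $n\leq0$ and $\sigma_n=1$ for $n\geq N$. For the amplitude $\mathcal A(\mu,\epsilon)=\langle1|U_c|0\rangle$, the Dyson series gives $\partial_\mu\mathcal A(0,\epsilon)=-ie^{i\theta(N+1)}F(\epsilon,\theta)$, where
\begin{equation}
F(\epsilon,\theta)=\sum_{n=1}^Ne^{-i\theta n}\int_{\sigma_{n-1}}^{\sigma_n}e^{i\epsilon s}\,ds.
\label{F}
\end{equation}
Its derivatives are $\partial_\epsilon^{k-1}F(0,\theta)=i^{k-1}D_k(\theta)/k$, with
\begin{equation}
D_k(\theta)=\sum_n(\sigma_n^k-\sigma_{n-1}^k)e^{-i\theta n},\qquad|D_k|\leq1.
\end{equation}

The part of $\mathcal A$ of total degree $j$ in $(\mu,\epsilon)$ is bounded by $\lambda^j/j!$. For $N\geq e^2\lambda$, the Taylor polynomial of degree $N$ is thus bounded by $\ell_N(\gamma)+e^{-N}$ on the allowed square. Markov's inequality states that $\max|p'|\leq(2N^2/\lambda)\max|p|$ on $[-\lambda/2,\lambda/2]$ for polynomials of degree at most $N$. Using it once in $\mu$ and $k-1$ times in $\epsilon$, we find for $k\leq N$
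\begin{equation}
|D_k(\theta)|\leq k\,(2N^2/\lambda)^k\,[\ell_N(\gamma)+e^{-N}].
\end{equation}

Let $K$ be the largest power of two not exceeding $N/\ln^3N$. For $k\leq K$ the prefactor is $e^{o(w)}$. Suppose that $\ell_N(\gamma)\leq e^{-L}$ along a sequence of $N$, where $L=c\gamma w$ and $c>0$ is fixed. Along that sequence,
\begin{equation}
|D_k(\theta)|\leq e^{-L+o(w)}\qquad(k\leq K,\ \gamma\leq|\theta|\leq\pi).
\label{moments}
\end{equation}
Here and below, error terms are uniform in $k$, $\theta$ and position. Small leakage thus forces all the powers $\sigma_n,\sigma_n^2,\dots,\sigma_n^K$ to be nearly confined to the same frequency band. The three limits follow from this constraint.

\emph{Absence of exponential suppression -- }Let $\gamma<\pi$ and $\Gamma=\{e^{i\theta}:|\theta|\leq\gamma\}$. The complement of $\Gamma\cup\{0\}$ is connected, so Runge's theorem provides a polynomial $q$ with $q(0)=1$ and $|q|\leq e^{-2}$ on $\Gamma$. Choose $0<\rho<1$ such that $|q(\zeta)|\geq e^{-1/2}$ for $|\zeta|\leq\rho$. Choose an integer $B\geq1+\ln\|q\|_1$, where $\|\cdot\|_1$ is the sum of the moduli of the coefficients. These choices depend only on $\gamma$. Put
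\[
d=\Big\lfloor\frac{L}{B+1}\Big\rfloor,\qquad m=\Big\lfloor\frac{d}{2\ln(1/\rho)}\Big\rfloor.
\]
By Cauchy's estimate, the Taylor coefficients of $q^{-d}$ up to degree $m$ have modulus at most $e^{d/2}\rho^{-m}\leq e^d$. Multiplying this Taylor polynomial by $q^d$ gives a polynomial $R(\zeta)=1+\sum_{j>m}R_j\zeta^j$ with
\begin{equation}
\max_\Gamma|R|\leq(m+1)e^{-d},\qquad\|R\|_1\leq(m+1)e^{Bd}.
\label{R}
\end{equation}

For $k\leq K$, the sequence $v_n=\sigma_n^k+\sum_{j>m}R_j\sigma_{n-j}^k$ vanishes for $n\leq0$, and
\[
v_n-v_{n-1}=\frac1{2\pi}\int_{-\pi}^{\pi}R(e^{-i\theta})D_k(\theta)e^{i\theta n}\,d\theta.
\]
The integrand is at most $e^{-d+o(w)}$ in modulus. For $|\theta|\leq\gamma$ this follows from Eq.~(\ref{R}). For the other $\theta$ it follows from Eqs.~(\ref{moments}) and (\ref{R}), since $Bd-L\leq-d$. Hence $|v_n|\leq e^{-d+o(w)}$ for $n\leq N$.

Assume that $\sigma_{n_0}^k\leq e^{-L}$, and let $n=\min(n_0+m,N)$. Since $\sigma$ is nondecreasing, $\sigma_{n-j}^k\leq e^{-L}$ for all $j>m$. For large $N$ we conclude that
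\[
\sigma_n^k\leq|v_n|+\|R\|_1e^{-L}\leq e^{-d+o(w)}\leq e^{-L/(B+2)}.
\]
So the assumption holds again with $n$ in place of $n_0$ and $(B+2)k$ in place of $k$. It holds initially for $n_0=0$ and $k=1$, and the step can be taken $J=\lfloor\ln K/\ln(B+2)\rfloor$ times. It can never reach $n=N$, because $\sigma_N=1$. Therefore $Jm<N$. Inserting $\ln K\sim\ln N$ and the value of $m$ bounds $c\gamma$, and we arrive at
\begin{equation}
\boxed{\overline r(\gamma)\leq2(B+1)\ln(B+2)\ln(1/\rho)<\infty}
\label{order}
\end{equation}
for every timing and every $\gamma<\pi$.

By Eqs.~(\ref{rate}) and (\ref{order}), the smallest achievable worst-case leakage is $\exp[-\Theta(N/\ln N)]$ for every $0<\gamma<\pi$. The endpoint must be excluded. For $\gamma=\pi$ the operator $M$ is a reflection up to a phase, and Uhrig's timing cancels as many orders in $H$ as there are intermediate pulses \cite{Uhrig07}, which makes the leakage factorially small. Any fixed interval of phases around $\pi$ rules out this behavior.

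\emph{Optimal decay constant -- }Now let $\gamma<\pi/2$, and continue to assume Eq.~(\ref{moments}). We define
\begin{equation}
G_k(z)=\frac1{2\pi}\int_{-\gamma}^{\gamma}D_k(\theta)\,\frac{e^{i\theta z}-1}{1-e^{-i\theta}}\,d\theta.
\label{G}
\end{equation}
These are entire functions of exponential type at most $\gamma$, and they are $O(1+|x|)$ on the real axis. With the limits $\pm\pi$, the integral would equal $\sigma_n^k$ at each integer $n$. Thus
\begin{equation}
|G_k(n)-\sigma_n^k|\leq e^{-L+o(w)}\qquad(n\in\mathbb Z,\ k\leq K).
\label{Gn}
\end{equation}

To pass from the integers to the real axis we use the sampling formula of Helms and Thomas \cite{Helms62}. Let $\eta=\pi-2\gamma$ and $\sinc x=(\sin x)/x$. If $u$ is entire of type at most $2\gamma$ and $u(x)=O(1+|x|)$, then for any integer $p\geq2$
\begin{equation}
u(x)=\sum_nu(n)\sinc[\pi(x-n)]\,\sinc^p\!\Big[\frac{\eta(x-n)}{p}\Big].
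\label{sampling}
\end{equation}
This is the ordinary sampling theorem for the square-integrable function $x'\mapsto u(x')\sinc^p[\eta(x-x')/p]$, whose type is at most $\pi$.

With $p=2$, Eq.~(\ref{sampling}) gives $\sup_{\mathbb R}|u|\leq C\sup_{\mathbb Z}|u|$, where $C$ denotes constants that depend only on $\gamma$. We apply this first to $G_k$ and then to
\[
E_k=G_k^2-G_{2k}\qquad(k\leq K/2),
\]
which is small at the integers by Eq.~(\ref{Gn}). A function of type $\nu$ that is bounded on the real axis obeys $|u(x+iy)|\leq e^{\nu|y|}\sup_{\mathbb R}|u|$ \cite{Boas}. Therefore
\begin{equation}
\begin{aligned}
|G_k(x+iy)|&\leq Ce^{\gamma|y|},\\
|E_k(x+iy)|&\leq e^{-L+2\gamma|y|+o(w)}.
\end{aligned}
\label{growth}
\end{equation}

Next take $p=\lceil L\rceil$, $u=G_1$ and $x\leq-x_0$, where $x_0=ep/\eta=O(w)$. The terms with $n\leq0$ in Eq.~(\ref{sampling}) add up to at most $O(p)e^{-L+o(w)}$. Those with $n\geq1$ add up to at most $C\int_{x_0}^\infty[p/(\eta s)]^p\,ds/s\leq Ce^{-p}$. The same estimate applies to $1-G_1$ at the other end, so
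\begin{equation}
\begin{aligned}
|G_1(x)|&\leq e^{-L+o(w)}&&(x\leq-x_0),\\
|1-G_1(x)|&\leq e^{-L+o(w)}&&(x\geq N+x_0).
\end{aligned}
\label{ends}
\end{equation}

Call a constant $b>0$ \emph{admissible} if, for large $N$ in our sequence, $|E_k|\leq1$ throughout the strip $|\mathrm{Im}\,z|\leq bw$ for all $k\leq K/2$. We now show that every admissible $b$ satisfies $b\leq\pi/4$.

If $|G_{2k}|\leq2e^{2\Lambda}$ in the strip with $\Lambda\geq0$, then $|G_k|\leq(2e^{2\Lambda}+1)^{1/2}\leq2e^{\Lambda}$ there. Equation (\ref{growth}) gives $|G_K|\leq e^{O(w)}$. Descending through $k=K/2,K/4,\dots,1$, we get
\begin{equation}
|G_1|\leq2e^{O(w/K)}=e^{O(\ln^2N)}
\label{G1}
\end{equation}
in the whole strip. One of the functions $G_1$ and $1-G_1$ has modulus at least $1/2$ at $z=N/2$. Call it $u$, and cut the strip along the half-line on which Eq.~(\ref{ends}) makes $u$ small. The harmonic measure of the cut, seen from $N/2$, is
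\[
\Omega=\frac2\pi\arcsin\exp\Big[-\frac{\pi(N/2+x_0)}{2bw}\Big]\geq e^{-O(1)}N^{-\pi/(4b)}.
\]
Indeed, when the cut is placed on the negative axis, $z\mapsto(e^{\pi z/(bw)}-1)^{1/2}$ maps the cut strip onto the right half-plane and the cut onto $[-i,i]$. The two-constants theorem \cite{Ransford} bounds $\ln|u(N/2)|$ by the average of its bounds on the cut and on the rest of the boundary, with weights $\Omega$ and $1-\Omega$. Hence
\[
-\ln2\leq O(\ln^2N)-[L-o(w)]\,\Omega.
\]
This requires $N^{-\pi/(4b)}=O(\ln^3N/N)$, which proves $b\leq\pi/4$.

Since $L=c\gamma w$, Eq.~(\ref{growth}) shows that every $b<c/2$ is admissible. Thus $c\leq\pi/2$, and every timing obeys
\begin{equation}
\boxed{\overline r(\gamma)\leq\pi\gamma/2\qquad(\gamma<\pi/2).}
\label{factor2}
\end{equation}

The remaining factor of two disappears when one timing has to serve all gaps. Suppose that $\underline r(\gamma')>c\gamma'$ for all $0<\gamma'\leq\gamma$. Apply Eq.~(\ref{moments}) on a finite grid of values of $\gamma'$, and use $|D_k|\leq1$ below the first grid point. Since the grid can be arbitrarily fine,
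\[
|D_k(\theta)|\leq e^{-c|\theta|w+o(w)}\qquad(|\theta|\leq\gamma,\ k\leq K).
\]
We insert this in Eq.~(\ref{G}) and use
\[
\Big|\frac{e^{-\theta y}-1}{1-e^{-i\theta}}\Big|\leq\frac\pi2|y|e^{|\theta y|}.
\]
It follows that $|G_k(x+iy)-G_k(x)|\leq e^{o(w)}$ for $|y|\leq cw$. Hence $|E_k|\leq e^{o(w)}$ in this wider strip, while $|E_k|\leq e^{-L+o(w)}$ on the real axis. Hadamard's three-lines theorem gives
\[
|E_k(x+iy)|\leq\exp\Big[-L\Big(1-\frac{|y|}{cw}\Big)+o(w)\Big].
\]
Now every $b<c$ is admissible, so $c\leq\pi/4$. Every sequence of timings therefore satisfies
\begin{equation}
\boxed{\liminf_{\gamma\to0}\ \underline r(\gamma)/\gamma\leq\pi/4.}
\label{sharp}
\end{equation}

The timing (\ref{timing}) attains equality. In particular, no timing satisfies Eq.~(\ref{rate}) for all $\gamma$ with a constant larger than $\pi/4$. We remark that the limited decay of functions analytic in a strip also underlies Sugihara's optimality theorem for double-exponential quadrature \cite{Sugihara97}. Analyticity is a hypothesis there. Here the timing is arbitrary, and the bound (\ref{G1}) is deduced from the smallness of the leakage.

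\emph{Cavity-QED test of the timing -- }In the scheme of Ref.~\cite{Xu10}, which builds on the experiment \cite{Bernu08}, a cavity starts in the vacuum and is driven by $N$ pulses. We give the $n$th pulse the duration $\tau_n$. In the frame of the drive, the pulse Hamiltonian is
\begin{equation}
H_U=-\delta a^\dagger a+f(a+a^\dagger),
\end{equation}
with strength $f$ and drive-cavity detuning $\delta$. After each pulse the field interacts for a time $\tau_m$ with an atom prepared in $(|+\rangle+|-\rangle)/\sqrt2$. For vacuum Rabi frequency $g$ and large atomic detuning $\Delta$, this applies $\exp(-i\theta_\pm a^\dagger a)$ in the two atomic branches, where $\theta_\pm=(\pm g^2/\Delta-\delta)\tau_m$. As in Ref.~\cite{Xu10}, the atomic coupling is omitted during the pulses.

The field in each branch remains coherent. Its amplitude obeys $\dot\alpha=i\delta\alpha-if$ during a pulse and is multiplied by $e^{-i\theta_\pm}$ in a measurement. The final amplitude is
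\[
\alpha_\pm=-ift\,e^{i\delta t-i\theta_\pm(N+1)}F(\delta t,\theta_\pm)^*,
\]
with the function $F$ of Eq.~(\ref{F}). The average photon number is
\begin{equation}
\bar n=\frac{f^2t^2}{2}\sum_\pm|F(\delta t,\theta_\pm)|^2.
\end{equation}
For equal pulses and $\delta=0$ we have $|F|=|\sin(N\theta/2)|/|N\sin(\theta/2)|$, which reproduces the $N^{-2}$ law of Ref.~\cite{Xu10}.

Although $H_U$ is unbounded, Eq.~(\ref{upper}) controls $F$ through the two-level amplitude $\mathcal A$. Take $|\mu|\leq1$ and $\lambda=|\epsilon|+1$. The coefficient of $\mu^j$ in the Dyson series of $\mathcal A$ has modulus at most $1/j!$. Truncation at degree $N$ and one use of Markov's inequality give $|F|\leq N^2[\ell_N(\gamma)+e^{-N}]$ for $N\geq8$. If both phases $\theta_\pm$ are at distance at least $\gamma$ from $2\pi\mathbb Z$, the timing (\ref{timing}) therefore yields
\begin{equation}
\bar n\leq f^2t^2\exp\Big[-\Big(\frac\pi2-o(1)\Big)\frac{\gamma N}{\ln N}\Big],
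\label{photons}
\end{equation}
uniformly for bounded $\delta t$. The critical measurement times of Ref.~\cite{Xu10} remain, since $F(0,0)=1$ for every timing.

The limits also carry over. If $|F|\leq e^{-L}$ for $\gamma\leq|\theta|\leq\pi$ and all $\epsilon$ in a fixed interval around zero, truncation and Markov's inequality in $\epsilon$ again give Eq.~(\ref{moments}). Hence Eqs.~(\ref{order}), (\ref{factor2}) and (\ref{sharp}) hold for the worst-case field amplitude in a branch, however small the fixed uncertainty in $\delta$ is. For the cavity, this uncertainty is what causes the logarithm. If $\delta$ is exactly zero, the binomial timing $\tau_n=2^{1-N}\binom{N-1}{n-1}t$ gives $|F|=|\cos(\theta/2)|^{N-1}$.

Projective measurements of the photon number respond to the timing in the opposite way. Each projection removes the phase of the field, so at $\delta=0$ each pulse adds exactly $f^2\tau_n^2$ photons on average. Then $\bar n=f^2\sum_n\tau_n^2\geq f^2t^2/N$, with equality only for equal pulses. Changing to the timing (\ref{timing}) raises $\bar n$ for projections, whereas for the coherent probe it gives the nearly exponential suppression (\ref{photons}). This distinguishes two physical procedures and does not depend on the interpretation of quantum mechanics.

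\emph{Conclusion -- }Changing only the intervals between dispersive measurements improves the Zeno suppression of transition amplitudes from $1/N$ to $\exp[-(\pi/4-o(1))\gamma N/\ln N]$. The order of the exponent is optimal for every gap below $\pi$, and the constant is optimal for timings that do not depend on the gap. For a timing tailored to one known gap, we have fixed the constant only within a factor of two when $\gamma<\pi/2$, and only the order when $\pi/2\leq\gamma<\pi$. The prefactors in Eq.~(\ref{upper}) have not been optimized. The bounds assume identical measurements and exact timing, and errors $\Delta\tau_n$ in the intervals add at most $\|H\|\sum_n|\Delta\tau_n|$ to the leakage. In the cavity-QED scheme, the protocol requires only a change in the durations of the driving pulses.

\end{document}
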